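\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\seg}[1]{\llbracket #1\rrbracket}
\newcommand{\Patt}[2]{\mathcal{L}_{#2}(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Periodicity and Decidability of Tilings\\ with a Linear Excess of Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of allowed $n\times m$ patterns for colorings of $\Z^2$. Kari and Moutot proved that if $|P|\le nm$ and some coloring is valid, then some periodic coloring is valid. We reach the same conclusion when $|P|\le nm+\min(n,m)/60$, so the domino problem is decidable in this range. For squares the order of the additional term is optimal: the least number of $n\times n$ patterns that defines an aperiodic subshift of finite type is $n^2+\Theta(n)$. The proof rests on a structure theorem. An aperiodic minimal subshift in this range consists of a two-periodic background with defects of a single kind, and either the background alone is valid or the defects form a grid that can be made periodic.
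\end{abstract}

\section{Introduction}

A finite list $P$ of allowed $n\times m$ patterns describes a set $\V(P)$ of valid colorings of $\Z^2$. The domino problem asks whether $\V(P)$ is empty. Berger~\cite{berger} showed that no algorithm answers this question, and that some lists are \emph{aperiodic}: they have valid colorings, none of which is periodic. This paper is about how short an aperiodic list can be.

The closest earlier work is that of Kari and Moutot~\cite{KM}. They proved that an aperiodic list has more than $nm$ patterns, and deduced that the domino problem is decidable when $|P|\le nm$. They also built aperiodic lists with at most $nm+C(n+m)$ patterns, for a constant $C$, and asked how small the \emph{excess} $|P|-nm$ of an aperiodic list can be. For $n\times n$ squares, their results place the least excess between $1$ and a multiple of $n$.

We show that the upper estimate has the correct order. Every aperiodic list has excess greater than $\min(n,m)/60$ (Theorem~\ref{thm:main}), and the domino problem is decidable up to this bound (Corollary~\ref{cor:decidable}). The alphabet is arbitrary. The result is optimal up to a constant factor for rectangles of bounded aspect ratio. For very thin rectangles a gap remains, which we describe in Section~\ref{sec:conclusions}.

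The bound $nm$ comes from Nivat's conjecture~\cite{nivat}, according to which a coloring with at most $nm$ patterns of size $n\times m$ is periodic; see~\cite{cyrkra,KS,szabados,CG} for work on it. The conjecture says nothing about a positive excess, and there the situation is different. Cassaigne~\cite{cassaigne} classified the colorings that have $nm+1$ patterns for all $n$ and $m$, and Berth\'e and Vuillon~\cite{BV} described the uniformly recurrent ones that have $nm+m$. When only one size is prescribed, excess $1$ already allows minimal subshifts without periodic elements. So, unlike in~\cite{KM}, the periodic coloring cannot be found in the orbit closure of a valid one, and has to be constructed.

The first step of our proof uses the annihilators of Kari and Szabados~\cite{KS} and, as in~\cite{cyrkra,KM}, pairs of colorings that agree on a half plane. The second adapts the flat extension argument for moment matrices~\cite{CF,LM} to functions of patterns. The remaining steps are combinatorial.

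\section{Preliminaries}

We write $\seg{n}=\{0,\dots,n-1\}$. A \emph{box} of size $a\times b$ is a translate of $\seg a\times\seg b$. Throughout, $D=\seg n\times\seg m$.

The alphabet $A$ is a finite set of integers, and a \emph{configuration} is an element $c\in A^{\Z^2}$. The translation by $u$ is given by $(\sigma^uc)_z=c_{z+u}$. A function on $\Z^2$ is \emph{periodic} if it has a non-zero period, and \emph{two-periodic} if it has two linearly independent periods. For $P\subseteq A^D$, the set $\V(P)$ consists of the configurations $c$ such that $(\sigma^uc)|_D\in P$ for all $u$.

\subsection{Algebraic concepts}

Polynomials are Laurent polynomials in $x,y$ over $\Q$, and $\x^{(i,j)}=x^iy^j$. They act on functions $e:\Z^2\to\Q$ by $(\x^ue)(z)=e(z+u)$. An \emph{annihilator} of $e$ is a non-zero polynomial $g$ with $ge=0$. We call $e$ \emph{finitary} if it takes finitely many values.

\begin{theorem}[Kari and Szabados~\cite{KS}]\label{thm:KS}
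A finitary function that has an annihilator has one of the form $(\x^{u_1}-1)\cdots(\x^{u_r}-1)$, where the $u_i$ are non-zero and pairwise non-parallel.
\end{theorem}

The half planes in the next lemma may have any real slope.

\begin{lemma}\label{lem:half}
Let $e$ vanish on a half plane with boundary line $H$.
\begin{enumerate}
\item[(a)] Let $g$ be a product of non-zero polynomials $\varphi_i(\x^{v_i})$, where no $v_i$ is parallel to $H$. If $ge=0$, then $e=0$.
\item[(b)] If $e\ne0$ is finitary and has an annihilator, then it has a non-zero period parallel to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every polynomial multiple of $e$ vanishes on a translate of the half plane, so in (a) it suffices to treat one factor $\varphi(\x^v)$. On each progression $z+\Z v$, the function $e$ satisfies a linear recurrence and vanishes on a half line, so it is zero. For (b), use (a) to cancel the factors in Theorem~\ref{thm:KS} that are not parallel to $H$.
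\end{proof}

\subsection{Dynamical systems concepts}

A \emph{subshift} is a closed, translation invariant set $X\subseteq A^{\Z^2}$. For finite $B\subseteq\Z^2$ we write $\Patt XB=\{c|_B: c\in X\}$. A non-empty subshift is \emph{aperiodic} if it has no periodic element, and \emph{minimal} if all its orbits are dense. We use three standard facts.
\begin{itemize}
\item Every non-empty subshift contains a minimal one, and a minimal subshift carries an invariant probability measure of full support.
\item An infinite subshift contains two distinct configurations that agree on a half plane~\cite{BL}.
\item If $\V(P)$ contains a periodic configuration, then it contains a two-periodic one.
\end{itemize}
We also quote the results that we compare with.

\begin{theorem}[Kari and Moutot~\cite{KM}]\label{thm:KM}
\leavevmode
\begin{enumerate}
\item[(a)] A non-empty subshift $X$ with $|\Patt XD|\le nm$ contains a periodic configuration.
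\item[(b)] There is a constant $C$ such that, for all large $n$ and all $m\ge2$, some $P\subseteq\{0,1\}^D$ with $|P|\le nm+C(n+m)$ has $\V(P)$ aperiodic.
\item[(c)] If $g$ is computable and unbounded, then emptiness of $\V(P)$ is undecidable for sets $P$ of at most $n^2+g(n)n$ patterns of size $n\times n$.
\end{enumerate}
\end{theorem}

\subsection{Local functions}

Fix a subshift $X$. For finite $B\subseteq\Z^2$, let $F(B)$ be the space of functions $X\to\Q$ that depend only on $c|_B$. Its dimension is $|\Patt XB|$. Polynomials act on such functions by $(\x^uh)(c)=h(\sigma^uc)$, so that $\x^uF(B)=F(B+u)$. Annihilators are defined as before. An annihilator of $h$ also annihilates each of the finitary functions $h^c(z)=h(\sigma^zc)$, $c\in X$.

Let $f(c)=c_0$, so that $f^c=c$, and put
\[
\Lin(B)=\operatorname{span}\{\x^uf: u\in B\}\subseteq F(B).
\]
If $X$ is minimal, then $f$ and each $c\in X$ have the same annihilators.

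\section{Our results}

\begin{theorem}\label{thm:main}
Let $P\subseteq A^D$ satisfy $|P|\le nm+\min(n,m)/60$. If $\V(P)$ is non-empty, then it contains a two-periodic configuration.
\end{theorem}

This follows from a description of the minimal subshifts in the same range. A \emph{grid} is a set of the form
\begin{equation}\label{eq:grid}
\{z_{ij}=(i\delta+u_j,\ j\delta'+v_i) : i,j\in\Z\},
\end{equation}
where $\delta,\delta'$ are positive integers and $(u_j),(v_i)$ are integer sequences with $u_0=v_0=0$, $|u_{j+1}-u_j|<\delta$ and $|v_{i+1}-v_i|<\delta'$. Given a configuration $\omega$, a letter $\star$ and a set $S\subseteq\Z^2$, let $\omega[S]$ be the result of writing $\star$ in the cells of $S$.

\begin{theorem}\label{thm:structure}
Let $X$ be an aperiodic minimal subshift with $|\Patt XD|\le nm+\min(n,m)/60$. Then there are a lattice $\Lambda\subseteq\Z^2$ of index at most $\min(n,m)/60$, a $\Lambda$-periodic configuration $\omega$ and a letter $\star$ such that every element of $X$ is a translate of some $\omega[S]$ with $S\subseteq\Lambda$. Moreover, at least one of the following holds:
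\begin{enumerate}
\item[(i)] every $n\times m$ pattern of $\omega$ appears in $X$;
\item[(ii)] $\omega[S]\in X$ for some grid $S\subseteq\Lambda$.
\end{enumerate}
\end{theorem}

Examples exist already at excess $1$. For (i), take an aperiodic minimal binary subshift whose $1$'s are far apart. For (ii), take large $n,m$ and write $1$'s on a grid with $\delta=n$ and $\delta'=m$, where the increments of $u$ and of $v$ are Sturmian sequences over $\{-1,0\}$. The boxes $z_{ij}+D$ cover the plane and overlap only in corner cells. Hence there are at most $nm+1$ patterns, and each of them contains a $1$.

The two theorems are proved in Sections~\ref{sec:ann}--\ref{sec:grids}. We first record their consequences.

\begin{corollary}\label{cor:decidable}
There is an algorithm that, given $n$, $m$ and a set $P$ of at most $nm+\min(n,m)/60$ patterns of size $n\times m$, decides whether $\V(P)$ is empty.
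\end{corollary}

\begin{proof}
We use Wang's argument~\cite{wang}. Search in parallel for a square that has no valid coloring and for a valid two-periodic configuration. By compactness and Theorem~\ref{thm:main}, exactly one search succeeds.
\end{proof}

\begin{corollary}\label{cor:order}
There is a constant $C'$ such that, for all large $n$, the least size of a set $P$ of $n\times n$ patterns with $\V(P)$ aperiodic lies between $n^2+n/60$ and $n^2+C'n$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Theorem~\ref{thm:KM}(b).
\end{proof}

Similarly, Theorem~\ref{thm:KM}(c) shows that, for squares, the term $n/60$ in Corollary~\ref{cor:decidable} cannot be multiplied by any unbounded computable function.

\medskip
From now on, $X$ satisfies the hypotheses of Theorem~\ref{thm:structure}, and $k=\lfloor\min(n,m)/60\rfloor$. By Theorem~\ref{thm:KM}(a) we have $k\ge1$. Thus
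\[
\dim F(D)\le nm+k,\qquad n,m\ge 60k\ge60 .
\]

\section{Excluding small annihilators}\label{sec:ann}

\begin{proposition}\label{prop:indep}
If a box $B$ has at most $3n/2$ columns and at most $3m/2$ rows, then the functions $\x^uf$, $u\in B$, are linearly independent.
\end{proposition}

The idea is that an annihilator of $f$ produces a function without annihilators on a window of half its size. The translates of that function give too many patterns.

\begin{proof}
Suppose that $f$ has an annihilator supported in $B$. Let $\Phi$ be the greatest common divisor of all annihilators of $f$. By Theorem~\ref{thm:KS}, up to a unit,
\[
\Phi=\varphi_1(\x^{v_1})\cdots\varphi_r(\x^{v_r}),
\]
where the $v_i$ are primitive and pairwise non-parallel, and $\varphi_i$ is a product of cyclotomic polynomials, of total degree $p_i\ge1$. The annihilators of $\Phi f$ have no common factor. Hence they include a polynomial in $x$ alone and a polynomial in $y$ alone. So, for each $c\in X$, the finitary function $\Phi c$ is two-periodic.

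Choose distinct $c,c'\in X$ that agree on a half plane, and let $d=c-c'$. Then $\Phi d$ is two-periodic and vanishes on a half plane, so $\Phi d=0$. By Lemma~\ref{lem:half}(a), one of the $v_i$, say $v=v_1$, is parallel to the boundary, and $\varphi_1(\x^v)d=0$. Write $\Phi=\varphi_1(\x^v)\Psi$.

Take $N\ge1$ such that $Nv$ is a period of $\Phi c$ and $\varphi_1(\x^v)$ divides $\x^{Nv}-1$. Then $(\x^{Nv}-1)^2\Psi c=0$. Since $\Psi c$ is bounded, this gives
\begin{equation}\label{eq:Psi}
\Psi(\x^{Nv}-1)c=0,
\end{equation}
and the same holds for every multiple of $N$. As $c$ is not periodic, $r\ge2$. Consider the polygon
\[
Z=\sum_{i=1}^r\,[-p_i/2,\,p_i/2]\,v_i\subseteq\R^2.
\]

\emph{Claim. For some $w\in Z\cap\Z^2$, the space $F(\{0,w\})$ contains a function with no annihilator.}

Suppose not. Consider the finitely many indicator functions $h$ of the patterns on the sets $\{0,w\}$, $w\in Z\cap\Z^2$. By Lemma~\ref{lem:half}(b), after replacing $N$ by a multiple, $Nv$ is a period of every $h^c-h^{c'}$.

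Let $z\in\supp d$ and $w\in Z\cap\Z^2$, and let $h$ be the indicator of the pattern $(\sigma^zc)|_{\{0,w\}}$. Then $h^c-h^{c'}$ equals $1$ at $z$, hence also at $z+Nv$. This forces $c_{z+w+Nv}=c_{z+w}$. Thus $e=(\x^{Nv}-1)c$ vanishes on $\supp d+(Z\cap\Z^2)$.

The lattice lines parallel to $v$ are the level sets of $\ell(z)=\det(v,z)$. Put $q=\sum_{i\ge2}p_i|\ell(v_i)|$. Then $\ell(Z)=[-q/2,q/2]$, and each slice of $Z$ parallel to $v$ contains a translate of $[0,p_1]v$. So there are $q$ consecutive lattice lines on each of which $Z$ contains $p_1$ consecutive lattice points. Now fix a lattice line that meets $\supp d$. On it, $d$ has no $p_1$ consecutive zeros, because $\varphi_1(\x^v)d=0$. It follows that $e$ vanishes on $q$ consecutive lattice lines.

The extreme values of $\ell$ on the support of $\Psi$ differ by $q$, and each is attained at a single point. Therefore \eqref{eq:Psi} propagates the zeros of $e$, line by line, in both directions. So $e=0$ and $c$ is periodic, a contradiction. This proves the claim.

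Let $\alpha$ and $\beta$ be the width and height of $Z$, which are also those of the Newton polygon of $\Phi$. We have $\alpha,\beta\ge1$ because $r\ge2$. We have $\alpha\le3n/2$ and $\beta\le3m/2$ because $\Phi$ divides a polynomial supported in $B$. Every annihilator of $f$ is a multiple of $\Phi$, so
\[
\dim\Lin(D)\ge nm-(n-\alpha)_+(m-\beta)_+ .
\]
The function from the claim has at least $(n-\alpha/2)(m-\beta/2)$ translates in $F(D)$. They are independent modulo $\Lin(D)$, since every element of $\Lin(D)$ has an annihilator. Hence
\[
k\ge(n-\alpha/2)(m-\beta/2)-(n-\alpha)_+(m-\beta)_+ .
\]
If $\alpha\ge n$ or $\beta\ge m$, the right side is at least $nm/16$. Otherwise it is at least $(\alpha/2)(m-\beta/2)\ge m/4$. Both numbers exceed $k$, a contradiction.
\end{proof}

\section{Finding a periodic background}\label{sec:background}

By Proposition~\ref{prop:indep}, $\Lin(D)$ has codimension at most $k$ in $F(D)$. We use this to find a slightly smaller window on which every function is the sum of a linear function and a periodic one.

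\begin{lemma}\label{lem:stable}
There is $\kappa$ with $k<\kappa\le2k$ such that, for $a=n-\kappa$, $b=m-\kappa$, $W=\seg a\times\seg b$ and $W^+=\seg{a+1}\times\seg{b+1}$,
\[
F(W^+)=F(W)+\Lin(W^+)\qquad\text{and}\qquad F(W)\cap\Lin(D)=\Lin(W).
\]
\end{lemma}

\begin{proof}
Let $W_r=\seg{n-r}\times\seg{m-r}$ for $k\le r\le2k$. We first show that
\begin{equation}\label{eq:support}
F(W_r)\cap\Lin(D)=\Lin(W_r).
\end{equation}
Suppose $gf\in F(W_r)$, where $g$ is supported in $D$ but not in $W_r$. By symmetry, assume that $g$ has a monomial whose $x$-exponent is at least $n-r$. The functions $x^ry^jgf$, $0\le j\le k$, belong to $F(D)$. Any non-trivial combination of the polynomials $x^ry^jg$ is supported in $\seg{n+r}\times\seg{m+k}$, but not in $D$. By Proposition~\ref{prop:indep}, these $k+1$ functions are independent modulo $\Lin(D)$. This is impossible, so \eqref{eq:support} holds.

The constant $1$ is not in $\Lin(D)$, since $1=gf$ would give the annihilator $(x-1)g$. So the $k+1$ nested spaces $(F(W_r)+\Lin(D))/\Lin(D)$ have dimensions between $1$ and $k$. Two consecutive ones coincide, say for $r=\kappa-1$ and $r=\kappa$. Now \eqref{eq:support} gives both assertions.
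\end{proof}

We keep the notation $\kappa,a,b,W,W^+$ for the rest of the paper. The next lemma is the flat extension step.

\begin{lemma}\label{lem:flat}
Let $T$ be the space of functions all of whose translates lie in $F(W)$. Then $F(W)=\Lin(W)\oplus T$ and $T\cap\Lin(W^+)=0$. The dimension $L$ of $T$ satisfies $1\le L\le k$.
\end{lemma}

\begin{proof}
Let the entries of a column vector $h$ form a basis of a complement of $\Lin(W)$ in $F(W)$. By Lemma~\ref{lem:stable} they are independent modulo $\Lin(D)$, so there are at most $k$ of them. The same lemma gives
\[
xh=Uh+g_1f,\qquad yh=Vh+g_2f,
\]
where $U,V$ are rational matrices and $g_1,g_2$ are vectors of polynomials supported in $W^+$. Computing $xyh$ in two ways yields
\[
(VU-UV)h=\bigl((y-V)g_1-(x-U)g_2\bigr)f.
\]
Since $\kappa\ge2$, the polynomials on the right are supported in $D$. Hence $UV=VU$ and $(y-V)g_1=(x-U)g_2$.

Divide with remainder in the variable $x$ to get $g_1=(x-U)\gamma+\eta(y)$, where $\gamma$ has $x$-degree less than $a$. Then
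\[
(x-U)\bigl(g_2-(y-V)\gamma\bigr)=(y-V)\eta(y).
\]
The right side does not involve $x$, so $g_2=(y-V)\gamma$, and then $\eta=0$. In particular $\gamma$ has $y$-degree less than $b$, so it is supported in $W$.

The vector $\tau=h-\gamma f$ satisfies $x\tau=U\tau$ and $y\tau=V\tau$. Its entries therefore span a translation invariant complement $T'$ of $\Lin(W)$ in $F(W)$, and $T'\subseteq T$.

A non-zero element of $\Lin(W)$ has a translate in $\Lin(W^+)\setminus\Lin(W)$, and this translate is not in $F(W)$ by Lemma~\ref{lem:stable}. So $T\cap\Lin(W)=0$, which gives $T=T'$. Finally, $T\cap\Lin(W^+)\subseteq T\cap\Lin(W)=0$ by the same lemma, and $1\in T$.
\end{proof}

By its definition, $T$ is an algebra. So it consists of the functions that are constant on each class of some partition of $X$ into $L$ clopen sets. We call the class of $c$ its \emph{phase}. The phase is determined by the restriction of $c$ to any translate of $W$. Translations permute the classes, and they do so transitively because $X$ is minimal. Hence the classes have a common stabilizer $\Lambda$, of index $L$.

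Say that a box \emph{fits} if it has at most $a$ columns and at most $b$ rows.

\begin{lemma}\label{lem:small}
If $B$ fits, then the functions of $c$ determined by its phase and by $c|_B$ form the space $\Lin(B)\oplus T$.
\end{lemma}

\begin{proof}
For every translate $W'\supseteq B$ of $W$, such a function lies in $F(W')=\Lin(W')\oplus T$. Write it as $gf+\tau$ accordingly. If two such translates differ by a unit vector, they lie in a common translate of $W^+$, so they give the same $g$. Thus $g$ does not depend on $W'$. It is supported in the intersection of all the $W'$, which is $B$. The reverse inclusion is clear.
\end{proof}

For $B=\{0\}$, the lemma says that exactly $L+1$ pairs (phase, letter at the origin) occur. So there is one class $X_0$ in which $c_0$ takes two values, and in every other class the phase determines $c_0$.

Fix an invariant measure of full support on $X$, and let $\mu$ be its normalized restriction to $X_0$. Among the two letters, let $\star$ be one whose probability $\rho$ is at most $1/2$. The \emph{defects} of $c\in X$ are the elements of
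\[
S(c)=\{z\in\Z^2: \sigma^zc\in X_0\text{ and }c_z=\star\}.
\]
All configurations in $X_0$ agree outside $\Lambda$. Let $\omega$ take these common values outside $\Lambda$, and the second of the two letters on $\Lambda$. Then $\omega$ is $\Lambda$-periodic, and each $c\in X_0$ satisfies $S(c)\subseteq\Lambda$ and $c=\omega[S(c)]$. This proves the first assertion of Theorem~\ref{thm:structure}.

We identify $X_0$ with the compact, $\Lambda$-invariant family $\cS=\{S(c):c\in X_0\}$.

\begin{lemma}\label{lem:defects}
\leavevmode
\begin{enumerate}
\item[(a)] If $B$ fits, there are exactly $|B\cap\Lambda|+1$ sets $S\cap B$ with $S\in\cS$.
\item[(b)] For each $w\ne0$, there is $S\in\cS$ with $0\in S$ and $w\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\chi$ be the indicator of $0\in S(c)$. It is not in $T$, so by Lemma~\ref{lem:small} it equals $\lambda f+\tau$ with $\lambda\ne0$ and $\tau\in T$. Hence the functions $\x^z\chi$, $z\in B\cap\Lambda$, and the indicator of $X_0$ are linearly independent. They vanish outside $X_0$, and on $X_0$ they depend only on $S\cap B$. So there are at least $|B\cap\Lambda|+1$ sets.

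Now sum this inequality over the boxes $B+u$, where $u$ runs through representatives of $\Z^2/\Lambda$. The lower bounds add up to $|B|+L$. The numbers of sets add up to the number of pairs (phase, pattern on $B$), which is also $|B|+L$ by Lemma~\ref{lem:small}. So each inequality is an equality.

(b) We may assume $w\in\Lambda$. The clopen events $0\in S$ and $w\in S$ have the same measure. If the first were contained in the second, they would be equal, since $\mu$ has full support. Every element of $X_0$ would then have period $w$.
\end{proof}

\section{Separating the defects}\label{sec:separating}

Let $\Delta\subseteq\Lambda$ be the set of differences $z'-z$, where $z\ne z'$ belong to a common $S\in\cS$. A box is \emph{covering} if it meets every $S\in\cS$. Its translates by $\Lambda$ are then covering too.

Given a covering box of size $n_0\times m_0$, put $\bar n=n_0+L$ and $\bar m=m_0+L$. We say that the defects are \emph{horizontally separated} if
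\[
\text{no $(s,t)\in\Delta$ satisfies $|s|<n_0$ and $|t|\le3\bar m/4$.}
\]
Vertical separation is defined by exchanging the axes.

Let $d_1\Z$ and $d_2\Z$ be the projections of $\Lambda$ to the two axes. By \emph{rescaling} we mean dividing the coordinates by $d_1$ and $d_2$. In rescaled coordinates, the index $L$ is replaced by $p=L/(d_1d_2)$.

\begin{proposition}\label{prop:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(A)] No $(s,t)\in\Delta$ satisfies $|s|<a$ and $|t|<b$.
\item[(B)] In rescaled coordinates there is a covering box, with $n_0,m_0>7p$, for which the defects are horizontally and vertically separated.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (A) fails, and rescale. Both projections of $\Lambda$ are now onto. So in each row and in each column, the points of $\Lambda$ form a progression of step $p$. Lemma~\ref{lem:defects}(a) applies to boxes with at most $a'=\lceil a/d_1\rceil$ columns and $b'=\lceil b/d_2\rceil$ rows, and these are the boxes that we now say fit. Since $a,b\ge58k\ge58L$, we have $a',b'\ge58p$. By symmetry, assume $a'\ge b'$.

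\medskip\noindent\emph{Minimal boxes.}
Call a box \emph{minimal} if it fits, contains two points of some $S\in\cS$, and is minimal for inclusion with this property. Such boxes exist because (A) fails. Let $B$ be one, and put $K=|B\cap\Lambda|$.

Any two points of a set $S\cap B$ are opposite corners of $B$. By Lemma~\ref{lem:defects}(b), each of the $K$ singletons therefore occurs as a set $S\cap B$. Some pair occurs too. By Lemma~\ref{lem:defects}(a), nothing else occurs. Thus $B$ is covering, and only one pair occurs in it.

The expectation of $|S\cap B|$ is $K\rho=1+\theta$, where $\theta$ is the probability of the pair. Since $0<\theta<\rho$, we get
\[
(K-1)\rho<1<K\rho .
\]
So $K$ is the same for all minimal boxes, and $K\ge3$ because $\rho\le1/2$. Taking expectations again, we obtain:
\begin{quote}
$(*)$\quad A box that fits contains a minimal box if and only if it contains at least $K$ points of $\Lambda$.
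\end{quote}

\noindent\emph{We show that $K\ge a'$.}
Suppose $K<a'$. A box of size $K\times p$ has one point of $\Lambda$ in each column. By $(*)$, these $K$ points span a minimal box. So the first and the last are opposite corners, and the heights of all the others lie between theirs. We distinguish three cases.

Let $p\ge3$. Number the columns from $0$ to $K-1$. Two of the points are in the same row exactly when their column numbers are congruent modulo $p$. Place the box so that the point of column $1$ is in the top row. The point of column $0$ is then lower, so the last point is in the top row. Hence $K\equiv2\pmod p$, and in particular $K\ge5$. The same argument with column $2$ gives $K\equiv3\pmod p$, a contradiction.

Let $p=2$. The first and last points are in different rows, so $K$ is even. In a strip of two rows, consecutive points of $S\in\cS$ are at horizontal distance at least $K-1$ by $(*)$. The distance is at most $K$, because $K\times2$ boxes are covering. Two points at distance $K$ would be in the same row and would span a box with $K/2+1<K$ points of $\Lambda$, contrary to $(*)$. So all distances are $K-1$, and $S$ has period $(2K-2,0)$. This contradicts Lemma~\ref{lem:defects}(b).

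Let $p=1$. A box of size $\lceil K/2\rceil\times2$ contains a minimal box. That box has exactly $K$ cells, so it has two rows. Hence $K$ is even, and the boxes of size $(K/2)\times2$ are minimal. Only one of their two diagonals occurs, so after a reflection we may assume $(K/2-1,-1)\notin\Delta$. If $0\in S$, then the covering box $\{1,\dots,K/2\}\times\{-1,0\}$ meets $S$. By $(*)$ and our assumption, the only possible cell is $(K/2,-1)$. This again contradicts Lemma~\ref{lem:defects}(b).

\medskip\noindent\emph{Some minimal box has $n_0,m_0>7p$.}
A minimal box of size $n_0\times m_0$ satisfies
\[
K\le n_0\lceil m_0/p\rceil\qquad\text{and}\qquad K\le m_0\lceil n_0/p\rceil .
\]
If $K>8a'$, then $n_0,m_0\le a'$ shows that any minimal box will do. If $a'\le K\le8a'$, use $(*)$ to choose a minimal box inside a box of size $\lceil K/8\rceil\times8p$. Then $n_0\ge K/8\ge58p/8>7p$. Also $m_0>7p$, since otherwise $K\le7\lceil K/8\rceil$, which fails for $K\ge58$.

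\medskip\noindent\emph{Separation.}
Let $B$ be this box; it is covering. Suppose that $(s,t)\in\Delta$ satisfies $0\le s<n_0$ and $|t|\le3(m_0+p)/4$. Then $|t|<m_0-p$. Choose $z\in\Lambda$ in the first column of $B$, among the lowest $p$ cells if $t\ge0$ and among the highest $p$ cells otherwise. The points $z$ and $z+(s,t)$ belong to a common $S\in\cS$ and span a proper sub-box of $B$. This contradicts minimality. Since $\Delta=-\Delta$, the defects are horizontally separated. The vertical case is symmetric.
\end{proof}

\section{Periodicity from grids}\label{sec:grids}

Suppose that (A) holds and that no box of size $n\times m$ is covering. Then on each translate of $D$, the background $\omega$ agrees with some element of $X_0$. This is alternative (i) of Theorem~\ref{thm:structure}.

It remains to produce a grid in the following two situations.
\begin{itemize}
\item \emph{Case A.} Statement (A) holds, and there is a covering box of size $n_0\times m_0=n\times m$.
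\item \emph{Case B.} Statement (B) holds. Here we work in rescaled coordinates, with $L=p$. Undoing the rescaling turns a grid into a grid.
\end{itemize}

Let $\delta>0$ and let $I$ be an interval of integers. We call $(\delta,I)$ a \emph{horizontal link} if, for all $S\in\cS$ and $z\in S$, the set $S$ meets $z+\{\delta\}\times I$. A \emph{vertical link} $(\delta',J)$ is defined in the same way with $J\times\{\delta'\}$. The next two lemmas show that links always exist. Both remain true with the axes exchanged.

\begin{lemma}\label{lem:link1}
Suppose that the defects are horizontally separated. Then there is $\delta$ with $n_0\le\delta<\bar n$ such that each real interval of length $\bar m$ inside $[-3\bar m/4,\,3\bar m/4]$ contains an interval $I$ of $m_0$ integers for which $(\delta,I)$ is a horizontal link.
\end{lemma}

\begin{proof}
Let $d\Z$ be the projection of $\Lambda$ to the horizontal axis, so that $d\le L$. Let $\delta$ be the unique multiple of $d$ in $[n_0,n_0+d-1]$.

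Translate the covering box by a vector of $\Lambda$ so that its first column is one of $1,\dots,d$. Then translate it by a multiple of $(0,L)\in\Lambda$ so that its set $I$ of rows lies in the given interval. For $z\in S$, this box contains a point $(s,t)$ of $S-z$. We have $1\le s\le n_0+d-1$ and $d\mid s$, and separation gives $s\ge n_0$. So $s=\delta$.
\end{proof}

\begin{lemma}\label{lem:link2}
In Case A, suppose that the defects are not horizontally separated. Then there is a horizontal link $(\delta,I)$ with $a\le\delta<n$ and $|I|=b$, such that $|t|\le3\bar m/4+4k$ for all $t\in I$.
\end{lemma}

\begin{proof}
Let $B=\seg n\times\seg b$, which is the intersection of $D$ and $D'=D-(0,\kappa)$. The intersections of $F(B)$ with $\Lin(D)$ and with $\Lin(D')$ each have codimension at most $k$ in $F(B)$. By Proposition~\ref{prop:indep}, $\Lin(D)\cap\Lin(D')=\Lin(B)$. Hence
\[
|\Patt XB|\le|B|+2k .
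\]

Form a graph on $B$ by joining two cells when their difference is in $\Delta$. By (A), adjacent cells are at horizontal distance at least $a$. As $n\le2a$, each set $S(c)\cap B$, $c\in X$, has at most two elements. Every edge occurs as such a set. Call a vertex $z$ \emph{forced} if $\{z\}$ does not occur. By Lemma~\ref{lem:defects}(b), a forced vertex has degree at least $2$.

Since $W\subseteq B$, the pattern $c|_B$ determines the phase of $c$, and hence the set $S(c)\cap B$. Counting the edges and the singletons that occur gives
\[
\#\{\text{edges}\}+|B|-\#\{\text{forced vertices}\}\le|B|+2k,
\]
that is,
\[
\sum_{z\in B}\bigl(\deg z-2\cdot\mathbf 1_{\{z\text{ forced}\}}\bigr)\le4k .
\]
All terms are non-negative, so at most $4k$ of them are non-zero. Call a vertex \emph{regular} if its term is zero. A regular vertex either has degree $0$, or is forced and has degree $2$.

By hypothesis there is $(s,t)\in\Delta$ with $0\le s<n$ and $|t|\le3\bar m/4$. After a reflection, we may assume $t\ge0$. Put $j_0=b-1-\lfloor3\bar m/4\rfloor$. From $m\ge60k$ we get $4k\le j_0\le m/4$. Among the rows $j_0-4k,\dots,j_0$, choose a row $j$ all of whose vertices are regular.

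The vertex $(0,j)$ is adjacent to $(s,j+t)$. So it is forced and has exactly two neighbors, in columns $\delta$ and $\delta_2$ with $a\le\delta\le\delta_2$. Suppose $\delta<\delta_2$, and consider the vertex $(n-1-\delta,j)$. Its column number is less than $a$, so all its neighbors lie to its right. They correspond by translation to the neighbors of $(0,j)$ in columns at most $\delta$. Its degree is therefore $1$, contrary to regularity.

So both neighbors of the forced vertex $(0,j)$ are in column $\delta$. This means that $(\delta,I)$ is a link for $I=\{-j,\dots,b-1-j\}$. The bounds on $I$ follow from the choice of $j$.
\end{proof}

We need one elementary property of grids.

\begin{lemma}\label{lem:gridgeom}
In the grid \eqref{eq:grid}, suppose that $|u_{j+1}-u_j|\le\alpha<\delta$ and $|v_{i+1}-v_i|\le\beta<\delta'$ for all $i,j$. Then every point of $\R^2$ differs from some grid point by a vector $(s,t)$ with $|s|\le(\delta+\alpha)/2$ and $|t|\le(\delta'+\beta)/2$. Moreover, $|i-i'|\le\|z_{ij}-z_{i'j'}\|_\infty$.
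\end{lemma}

\begin{proof}
Extend $u$ and $v$ to $\R$ by linear interpolation. For a point $(s_0,t_0)$, the map
\[
(\xi,\eta)\mapsto\bigl((s_0-u_\eta)/\delta,\ (t_0-v_\xi)/\delta'\bigr)
\]
is a contraction in the maximum norm. Its fixed point satisfies $(s_0,t_0)=(\xi\delta+u_\eta,\eta\delta'+v_\xi)$. Rounding $\xi$ and $\eta$ to the nearest integers proves the first assertion.

If $|i-i'|\ge|j-j'|$, then the first coordinates of $z_{ij}$ and $z_{i'j'}$ differ by at least $|i-i'|$. Otherwise the second coordinates differ by at least $|j-j'|>|i-i'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We show that in Cases A and B some $S\in\cS$ is a grid. By symmetry, we may assume that the defects are horizontally separated or that they are separated in neither direction. The second possibility arises only in Case A.

Choose a horizontal link $(\delta,I_0)$ and a vertical link $(\delta',J)$ as follows. In a separated direction, apply Lemma~\ref{lem:link1} to the interval centered at $0$. In a direction that is not separated, apply Lemma~\ref{lem:link2}. In all cases $|J|\le n_0$.

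For each $t\in I_0$ there is a horizontal link $(\delta,I)$, with the same $\delta$, such that
\begin{equation}\label{eq:free}
\bigl((J-J)\times(I-t)\bigr)\cap\Delta=\emptyset .
\end{equation}
Indeed, if the defects are horizontally separated, then $|t|\le\bar m/2$. Take $I\subseteq[-\bar m/4,3\bar m/4]$ if $t\ge0$, and $I\subseteq[-3\bar m/4,\bar m/4]$ otherwise. Then $I-t\subseteq[-3\bar m/4,3\bar m/4]$, and \eqref{eq:free} follows from separation. If neither direction is separated, take $I=I_0$. Then $|J|=a$ and $|I|=b$, and \eqref{eq:free} follows from (A).

Fix a non-empty $S\in\cS$. For each $z\in S$ choose a point $z^\uparrow\in S$ in $z+J\times\{\delta'\}$. We claim that, for $z,\tilde z\in S$ and $t\in I_0$,
\begin{equation}\label{eq:commute}
\tilde z-z=(\delta,t)\quad\Longrightarrow\quad\tilde z^\uparrow-z^\uparrow=(\delta,t).
\end{equation}
Take $I$ as in \eqref{eq:free}, and a point $z^*\in S$ in $z^\uparrow+\{\delta\}\times I$. Then $z^*-\tilde z^\uparrow\in(J-J)\times(I-t)$, so $z^*=\tilde z^\uparrow$. Thus the first coordinate of $\tilde z^\uparrow-z^\uparrow$ is $\delta$. The second is $t$, because both $z$ and $\tilde z$ move up by $\delta'$. This proves \eqref{eq:commute}.

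Starting from any $z_{0,0}\in S$, choose $z_{i+1,0}\in S$ in $z_{i,0}+\{\delta\}\times I_0$, and set $z_{i,j+1}=z_{i,j}^\uparrow$. By \eqref{eq:commute},
\[
z_{i,j}=z_{0,0}+(i\delta+u_j,\ j\delta'+v_i)\qquad(i,j\ge0),
\]
where the increments of $u$ lie in $J$ and those of $v$ lie in $I_0$. Replace $S$ by a suitable limit point of the sets $S-z_{r,r}$ as $r\to\infty$. Then $S\in\cS$ contains a set $G$ of the form \eqref{eq:grid}, indexed by all of $\Z^2$, with increments in $J$ and $I_0$.

Let $\alpha$ and $\beta$ be the largest absolute values in $J$ and $I_0$. We check that $\alpha<\delta$ and $\beta<\delta'$, and that no $(s,t)\in\Delta$ satisfies both $|s|\le(\delta+\alpha)/2$ and $|t|\le(\delta'+\beta)/2$.
\begin{itemize}
\item In Case A we have $a\le\delta<n+k$ and $\alpha\le3n/4+19k/4<a$. Also $(\delta+\alpha)/2<7n/8+23k/8<n-2k\le a$, because $n>39k$. The same estimates hold vertically, and (A) applies.
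\item In Case B we have $\alpha\le\bar n/2<n_0\le\delta<\bar n$, so $(\delta+\alpha)/2<3\bar n/4<n_0$. Likewise $\beta<\delta'$ and $(\delta'+\beta)/2<3\bar m/4$, and horizontal separation applies.
\end{itemize}
So $G$ is a grid, and by Lemma~\ref{lem:gridgeom} the set $S$ has no point outside $G$. This is alternative (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find a periodic configuration in $\V(P)$. Let $X\subseteq\V(P)$ be a minimal subshift. If $X$ is not aperiodic, we are done. Otherwise Theorem~\ref{thm:structure} applies. In alternative (i), we have $\omega\in\V(P)$.

In alternative (ii), let $S=\{z_{ij}\}\subseteq\Lambda$ be the grid. Put $e_i=v_{i+1}-v_i$ and $R=n+m+\delta+\delta'$. The sequence $e$ takes finitely many values, so some word of length $2R$ occurs in it at two positions. Repeating the segment between these positions gives a sequence $e'$, of some period $q$, all of whose words of length $2R$ occur in $e$.

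Let $S'=\{z'_{ij}\}$ be the grid with the same $\delta$, $\delta'$ and $u$, and with $v$ replaced by the sequence $v'$ that has increments $e'$. The vectors $(\delta,e_i)$ and $(u_j,j\delta')$ belong to $\Lambda$, so $S'\subseteq\Lambda$. The configuration $\omega[S']$ has period $(q\delta,v'_q)\in\Lambda$. We show that it is valid.

Let $B$ be a box of size $n\times m$. By Lemma~\ref{lem:gridgeom}, some $z'_{ij}$ is within distance $R$ of all points of $B$, in the maximum norm. Choose $i^*$ such that $e'_{i+r}=e_{i^*+r}$ for $-R\le r<R$, and put $\lambda=z_{i^*,j}-z'_{ij}\in\Lambda$. Then
\[
z'_{i+r,\,j'}+\lambda=z_{i^*+r,\,j'}\qquad\text{for all }|r|\le R\text{ and all }j'\in\Z .
\]
By the second assertion of Lemma~\ref{lem:gridgeom}, these points include all of $(S'\cap B)+\lambda$ and all of $S\cap(B+\lambda)$. So these two sets are equal. Since $\lambda$ is a period of $\omega$, the pattern of $\omega[S']$ on $B$ is the pattern of $\omega[S]$ on $B+\lambda$, which is allowed by $P$.
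\end{proof}

\section{Conclusions}\label{sec:conclusions}

An aperiodic subshift of finite type needs more than $nm+\min(n,m)/60$ allowed patterns of size $n\times m$. For squares, and for rectangles of bounded aspect ratio, this determines the least possible excess up to a constant factor. We have not determined that factor, and we do not expect $1/60$ to be the best value.

For thin rectangles our result does not match the known constructions. The lower bound has order $\min(n,m)$, while Theorem~\ref{thm:KM}(b) gives order $n+m$. We expect the second order to be correct, so that for some $\varepsilon>0$ Theorem~\ref{thm:main} would hold whenever $|P|\le nm+\varepsilon(n+m)$. We have not been able to prove this. The configurations of Berth\'e and Vuillon~\cite{BV} show where the present method stops. They have $ab+b$ patterns of size $a\times b$ for all $a$ and $b$, so their excess grows with every added row, and no window satisfies the conclusion of Lemma~\ref{lem:stable}. An argument that reaches excess $\min(n,m)$ must also handle subshifts that locally resemble these codings of rotations.

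\end{document}
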